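\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Dynamic Balancing of Sparse Vectors with Subpolynomial Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully-dynamic Beck--Fiala problem with recourse: An adaptive adversary inserts and deletes vectors in $[-1,1]^n$ with at most $s$ nonzero entries, and we must keep them signed so that their signed sum is small in $\ell_\infty$. Graphical carpooling is a special case with $s=2$.

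For every fixed $s$, we give a deterministic algorithm with discrepancy $O(\log^7 N)$ and amortized recourse $N^{o(1)}$, where $N$ bounds the number of vectors present. For $s\ge3$, the best published recourse at polylogarithmic discrepancy was $O(n\log N)$, due to Gupta et al.\ [SODA '22]. The proof rests on an expander decomposition for sparse matrices.
\end{abstract}

\section{Introduction}

The subject of this paper is the Beck--Fiala problem: Given vectors $v_1,\dots,v_N\in[-1,1]^n$, each with at most $s$ nonzero entries, choose signs $x_i\in\{\pm1\}$ that make the \emph{discrepancy} $\|\sum_i x_iv_i\|_\infty$ small. For $0/1$ vectors, the task is to two-color the edges of a hypergraph so that every vertex sees both colors about equally often. For vectors of the form $e_j-e_k$, it is the graphical carpooling problem.

When the vectors are known in advance, Beck and Fiala \cite{BF} achieve discrepancy $O(s)$, and the proof of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL} improves this to $O(\sqrt s)$. When they arrive online and signs are irrevocable, polylogarithmic discrepancy is possible against an oblivious adversary \cite{ALS,KRR}. An adaptive adversary, however, can force discrepancy $\Omega(n)$ already for carpooling \cite{AANRSW}.

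Gupta et al.\ \cite{GGKKS} introduced the \emph{fully-dynamic} model, in which an adaptive adversary may also delete vectors and the algorithm may change old signs. The number of changes is the \emph{recourse}. They asked whether discrepancy within polylogarithmic factors of optimal can be maintained with small recourse. They obtained polylogarithmic discrepancy and recourse for carpooling, and for $s$-sparse vectors when there are no deletions. Efron, Patel and Stein \cite{EPS} then improved the carpooling bounds to discrepancy $3$ and worst-case recourse $O(\log^2n)$. Beyond graphs, deletions have been handled only by the general algorithm of \cite{GGKKS}, whose recourse is $O(n\log N)$, and by a result of Akbas and Sra \cite[Appendix A.2]{AS}, which attains constant discrepancy with recourse that again depends on the dimension. To our knowledge, no published algorithm keeps both quantities subpolynomial for any $s\ge3$. We achieve this for every fixed $s$, with polylogarithmic discrepancy.

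\begin{theorem}\label{thm:main}
For every $s$ there are a constant $c_s>0$ and a deterministic algorithm for fully-dynamic $s$-sparse vector balancing with the following guarantee. If at most $N$ vectors are present at any time, it maintains discrepancy $O_s(\log^7N)$ with amortized recourse $O_s\big(\exp((\ln N)^{1-c_s})\big)=N^{o(1)}$.
\end{theorem}

Neither bound depends on $n$ or on the number of updates. For hypergraphs the dependence on $N$ can be removed instead.

\begin{corollary}\label{cor:hyper}
For $s$-sparse vectors with entries in $\{0,\pm1\}$, one can deterministically maintain discrepancy $O_s(\log^7n)$ with amortized recourse $n^{o(1)}$, however many vectors are present.
\end{corollary}

The algorithm of \cite{EPS} relies on short cycles, that is, on short linear dependencies. These are unavailable for $s\ge3$: a random $3$-uniform hypergraph with $n^{1.1}$ edges typically has no dependency among fewer than $n^{0.7}$ edges. We replace them by two tools. The first is a rounding lemma (Lemma \ref{lem:round}), which produces a signing that can be repaired \emph{fractionally} after any $k$ deletions by a move of squared Euclidean length about $k$. Such a move may be spread thinly over all vectors, so it does not yet bound recourse. The second tool converts it to a move of small $\ell_1$ length (Lemma \ref{lem:route}). For this we split the input into pieces that expand in every subset of their $s$ coordinate positions. Such a piece can still be badly conditioned. We show that only a few directions are responsible, and we repair them by adding balance constraints. The projections onto the resulting constraint spaces then have norm $N^{o(1)}$ on both $\ell_1$ and $\ell_\infty$.

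Several ingredients have precedents. Decomposing, pruning and reinserting is the scheme used for graphs in \cite{SW,GGKKS}, and our bounded projections generalize electrical routing on expanders \cite{KM}. We also use the logarithmic method \cite{BS}, batching of deletions as in \cite{NSW}, bit-by-bit rounding \cite{LSV}, chaining in the spirit of \cite{Tal}, and a volume-type potential for removing outliers as in \cite{DV}. As is common in this model we count only sign changes: several steps use exhaustive search, and we make no claim about running time. Our recourse is amortized and $c_s=s^{-O(s)}$ is tiny, so for graphs the bounds of \cite{EPS} remain better. We do not know whether polylogarithmic recourse is possible for every fixed $s$.

\section{Preliminaries}

\textbf{Notation.} We index the input vectors by a set $S$ of \emph{elements} and let $A$ be the matrix having them as columns. Functions on a subset of $S$ are extended by zero. We write $\avg_B$ for the average over $B$, $t_+=\max(t,0)$, and $\clip$ for entrywise truncation to $[-1,1]$. Implicit constants depend on $s$, and we may assume that $N$ is large in terms of $s$.

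\begin{definition}[Fully-Dynamic Sparse Vector Balancing]
Initially no vectors are present. In each update, an adaptive adversary inserts a vector in $[-1,1]^n$ with at most $s$ nonzero entries or deletes a present vector. After each update the algorithm outputs a signing $x$ of the present vectors, whose discrepancy is $\|Ax\|_\infty$. The algorithm has amortized recourse $R$ if, for every $T$, it changes at most $RT$ signs during the first $T$ updates.
\end{definition}

\textbf{Scales.} Put
\[
\lambda=\ln N,\qquad \alpha_j=(10s)^{-j},\qquad K_j=\exp(\lambda^{1-\alpha_j}),\qquad \gamma=\lambda^{-\alpha_{4s+4}},\qquad Q=K_{4s+5}.
\]
The letter $K$ always denotes a scale $K_j$ with $1\le j\le4s+3$, and then $K^+=K_{j+1}$ and $K^{++}=K_{j+2}$. Each scale is $N^{o(1)}$ and exceeds every fixed power of $\lambda$ and of the previous scale. We write $K'$ for a quantity of size $(K^+)^{o(1)}$, which may change from line to line.

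The next definition plays the role of an expander decomposition.

\begin{definition}[Block System]
Let $r\le s$. A \emph{block system} on $S$ consists of a partition $\mathcal B_I$ of $S$ for each nonempty $I\subseteq[r]$, such that $\mathcal B_J$ refines $\mathcal B_I$ whenever $J\subseteq I$. The parts of $\mathcal B_I$ are the \emph{blocks} of \emph{type} $I$ and \emph{rank} $|I|$, and $B_I(i)$ is the one containing $i$. Blocks of type $\{a\}$ are \emph{$a$-stars}. We write $B'\preceq B$ if $B'\subseteq B$ and the type of $B'$ is contained in that of $B$. Let $W^a$ be the union of the $a$-stars meeting $W$. The system is \emph{expanding} if, for every block $B$ of type $I$ and every nonempty $W\subseteq B$,
\begin{equation}\label{eq:exp}
\max_{a\in I}|W^a|\ \ge\ \tfrac13\,|W|\,\big(|B|/|W|\big)^{\gamma}.
\end{equation}
\end{definition}

The only result we import from discrepancy theory is the following.

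\begin{theorem}[Gram--Schmidt Walk \cite{BDGL}]\label{thm:gs}
For any finitely many vectors $a_i$ with $\|a_i\|_2\le1$, there are random signs $\xi_i$ such that $\mathbb E\exp\ip{\theta}{\sum_i\xi_ia_i}\le\exp(20\|\theta\|_2^2)$ for all $\theta$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Handling Expanding Block Systems}

We start by showing that expanding block systems exist, survive deletions, and satisfy a maximum principle. In our application, the partition $\mathcal P_a$ below groups the vectors by their $a$-th nonzero coordinate.

\begin{lemma}\label{lem:decomp}
Let $|S_0|\le N$ and $\Lambda=\lambda^{O(1)}$. For $a\in[r]$, let $\mathcal P_a$ partition $S_0$ into at most $\Lambda|S_0|/d_a$ parts of size at most $d_a$. Then some $S\subseteq S_0$ with $|S|\ge|S_0|/2$ has a block system in which every $a$-star lies in a part of $\mathcal P_a$ and has size at least $2d_a/Q$, and \eqref{eq:exp} holds with $1/e$ in place of $1/3$.
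\end{lemma}

\begin{proof}
Let $\Gamma=s\ln\Lambda+s2^s\gamma\lambda$. Consider all subsets $S\subseteq S_0$ and all block systems on $S$ whose $a$-stars lie in parts of $\mathcal P_a$. Give $i\in S$ the score
\[
2\Gamma-\sum_{a}\ln\frac{d_a}{|B_{\{a\}}(i)|}-s\gamma\sum_{|I|\ge2}\ln|B_I(i)|,
\]
and choose $S$ and the system to maximize the total score. One candidate is $S_0$ with the partitions $\mathcal P_a$ in rank one and trivial partitions in higher ranks. By Jensen's inequality its average score is at least $\Gamma$. No score exceeds $2\Gamma$, so $|S|\ge|S_0|/2$.

Removing an element lowers the total score of the others by at most $s$, because $(k-1)\ln\frac k{k-1}\le1$. Hence every score is at least $-s$, and $\ln(d_a/|B_{\{a\}}(i)|)\le2\Gamma+s\le\ln(Q/2)$.

Expansion is trivial in rank one. For $W\subseteq B$ with $B$ of type $I$ and $|I|\ge2$, split every block $B'\preceq B$ into $B'\cap W$ and $B'\setminus W$. The result is again a block system. Splitting $B$ gains at least $s\gamma|W|\ln(|B|/|W|)$, and the other splits in rank at least two lose nothing. Splitting $t$ elements off a star of size $k$ loses at most $t\ln(ek/t)$. By concavity, the $a$-stars together lose at most $|W|\ln(e|W^a|/|W|)$. Maximality gives $\sum_{a\in I}\ln(e|W^a|/|W|)\ge s\gamma\ln(|B|/|W|)$, as required.
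\end{proof}

We use expansion in the following form. Let $U$ and $U'$ be unions of blocks of types $I$ and $J$, and let $W\subseteq U\cap U'$ have density at most $\mu$ in every block of type $I\cup J$. For $a\in I\cup J$, the set $W^a$ lies in $U$ or in $U'$. Summing \eqref{eq:exp} over the blocks of type $I\cup J$ therefore gives
\begin{equation}\label{eq:meet}
|W|\le3\mu^\gamma(|U|+|U'|).
\end{equation}

Call $P\subseteq S$ \emph{$K$-closed} if every block not contained in $P$ has at most a $K^{-10}$ fraction of its elements in $P$. To \emph{prune} $P$ is to remove it from all blocks and discard the empty ones. This multiplies the sizes of surviving blocks, and the constant in \eqref{eq:exp}, by $1-o(1)$. Our systems come from Lemma \ref{lem:decomp} and are pruned at most $s$ times, so all of them are expanding.

\begin{lemma}\label{lem:prune}
In an expanding system, as a set $D$ grows online, we can maintain a growing $K$-closed set $P\supseteq D$ with $|P|\le K^+|D|$.
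\end{lemma}

\begin{proof}
Set $c_0=1$, $\theta_1=K^{-10}$, $c_k=c_{k-1}\theta_k/2^{s+2}$ and $\theta_{k+1}=(c_k/6)^{1/\gamma}$. Both sequences decrease, and $\ln(1/c_s)=O(\gamma^{-s}\ln K)=o(\ln K^+)$. Add each new element of $D$ to $P$. Then, while some block $B\not\subseteq P$ of rank $k$ has $|B\cap P|>\theta_k|B|$, choose one of largest rank and \emph{fire} it by adding it to $P$.

Let $U_I$ be the union of the fired blocks of type $I$, and put $m=\max_Ic_{|I|}|U_I|$. Fix $I$ and let $k=|I|$. When a block of type $I$ fires, more than a $\theta_k$ fraction of it lies in $D$ or in previously fired blocks, whose types $J$ cannot contain $I$. A type $J\subsetneq I$ accounts for at most $|U_J|\le m/c_{k-1}$ such elements overall.

For $J$ incomparable with $I$, let $W$ be the set of elements that were already in $U_J$ when their type-$I$ block fired, and let $k'=\max(|I|,|J|)$. Consider a block $B^*$ of type $I\cup J$ and the last firing of a type-$I$ block inside it. At that moment $W\cap B^*\subseteq P$ and $B^*\not\subseteq P$, yet $B^*$ was not chosen. So $W$ has density at most $\theta_{k'+1}$ in $B^*$, and \eqref{eq:meet} gives $|W|\le3(c_{k'}/6)(2m/c_{k'})=m$.

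Thus $\theta_k|U_I|\le|D|+2^sm/c_{k-1}$, which implies $c_k|U_I|\le|D|+m/4$. Hence $m\le2|D|$ and $|P|\le(1+2^{s+1}/c_s)|D|$.
\end{proof}

The main analytic tool is the next lemma. It says that a family of functions is bounded if, on each block, the part belonging to the block is controlled by the part coming from outside. We will apply it to the blocks below a given block, which form an expanding system of their own.

\begin{lemma}\label{lem:max}
In an expanding system on at most $N$ elements, let $h_J\ge0$ be constant on the blocks of type $J$, for each type $J$. Suppose that $C=K^{O(1)}$, $C\ge1$, and that every block $B$, of type $I$ say, satisfies
\[
\avg_B\sum_{J\subseteq I}h_J\ \le\ C\Big(\beta+\avg_B\sum_{J\not\subseteq I}h_J\Big).
\]
Then $h_J\le K'\beta$ everywhere, for all $J$.
\end{lemma}

\begin{proof}
On each block $B$ of type $I$, let $H_I$ equal the left side. Then $h_I\le H_I$, and $\avg_BH_J\le H_I$ for $J\subseteq I$. Write $K=K_j$ and put
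\[
p=\lambda^{\alpha_j/(4s)},\qquad F=2^{s+1}C,\qquad R_1=8F^2,\qquad R_{k+1}=R_k^{5p/\gamma}.
\]
Since $1/\gamma\le\lambda^{\alpha_j/(10s)}$, both $R_s$ and $N^{1/p}$ are $(K^+)^{o(1)}$. Choose $I$ and $t>0$ maximizing $R_{|I|}\,t\,|\{H_I\ge t\}|^{1/p}$. If $t\le2C\beta$, then every $H_J$ is at most $R_stN^{1/p}\le K'\beta$ and we are done.

Suppose otherwise, and let $U=\{H_I\ge t\}$ and $R=R_{|I|}$. By hypothesis, $\avg_UH_J\ge t/F$ for some $J\not\subseteq I$. By maximality, $|\{H_J\ge t'\}|\le(Rt/t')^p|U|$ for all $t'>0$. As $p\ge4$, integrating gives $\avg_UH_J^2\le2R^2t^2$. Let $U'=\{H_J\ge t/R\}$ and $W=U\cap U'$. Then $|U'|\le R^{2p}|U|$, and the Paley--Zygmund inequality gives $|W|\ge|U|/(8F^2R^2)\ge|U|/R^3$.

Take $\mu=R^{-4p/\gamma}$. By \eqref{eq:meet}, the blocks of type $I\cup J$ in which $W$ has density at most $\mu$ contain at most $6R^{-2p}|U|\le|W|/2$ of its elements. On the remaining blocks, $H_{I\cup J}\ge\mu t/R$. Maximality now yields
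\[
R_{|I|+1}\,(\mu t/R)\,\big(|U|/2R^3\big)^{1/p}\le Rt\,|U|^{1/p}.
\]
So $R_{|I|+1}\le R^3/\mu<R^{5p/\gamma}$, a contradiction.
\end{proof}

\subsection{Handling Near-Dependencies}

We now attach linear constraints to the blocks. Each block $B$ carries at most $K$ functions $\phi:B\to[-K,K]$, called \emph{tests}, and we write $B_\phi=B$. A \emph{coefficient vector} $w$ for $B$ is indexed by the tests of all blocks $B'\preceq B$. In norms and inner products of coefficient vectors, the index $\phi$ has weight $|B_\phi|$. The total weight is at most $2^sK|B|$. Define
\[
\Sigma_Bw=\sum_\phi w_\phi\phi,\qquad\text{so that}\qquad(\Sigma_B^*g)_\phi=\ip g\phi/|B_\phi|.
\]
Both operators have norm at most $K^3$ on $\ell_1$, $\ell_2$ and $\ell_\infty$.

\begin{definition}[Settled Blocks]
A block $B$ is \emph{settled} for $(K,\zeta)$ if $\Sigma_B$ has no singular value in $(\zeta,1/K)$. In that case, $Y_B$ is the pseudoinverse of $\Sigma_B$ with the singular values at most $\zeta$ treated as zero, and $\Pi_B=\Sigma_BY_B$.
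\end{definition}

Thus $\Pi_B$ is an orthogonal projection. We always have $N^{-O(1)}\le\zeta\le N^{-50}$. The goal of this section is the following.

\begin{lemma}\label{lem:settle}
Take a system from Lemma \ref{lem:decomp}, and let each star carry one test whose values have magnitude in $[1/2,1]$. By pruning at most $s-1$ times, removing at most half of the elements in all, and adding tests to blocks of rank at least two, we can make every block settled for $(K_{4s},N^{-60})$.
\end{lemma}

We need two preparatory lemmas. Let $w$ be a coefficient vector for $B_0$, and let $B\preceq B_0$ have type $I$. Write $w_B$ for the restriction of $w$ to the tests of blocks $\preceq B$. On $B$ we have $\Sigma_{B_0}w=\Sigma_Bw_B+\out_B$, where $\out_B$ is the contribution of the tests whose type is not contained in $I$.

Suppose that $w$ is a combination of singular vectors of $\Sigma_{B_0}$ with singular values at least $N^{10}\zeta$. Then $w=\Sigma_{B_0}^*g$ with $\|g\|_2\le\|w\|_2/(N^{10}\zeta)$. So $\ip{w_B}z=\ip g{\Sigma_Bz}\le N^{-10}\|w\|_2$ for every unit $z$ with $\|\Sigma_Bz\|_2\le\zeta$. If $B$ is settled, this shows that
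\begin{equation}\label{eq:null}
\|w_B-Y_B\Sigma_Bw_B\|_2\le N^{-10}\|w\|_2.
\end{equation}

\begin{lemma}\label{lem:bounded}
Suppose that every block strictly below $B_0$ is settled for $(K,\zeta)$.
\begin{enumerate}
\item[(a)] $\Sigma_{B_0}$ has at most $K^+$ singular values in $[N^{10}\zeta,1/K^+]$.
\item[(b)] If $B_0$ is also settled, then $Y_{B_0}$ and $\Pi_{B_0}$ have norm at most $K^+$ on $\ell_1$ and on $\ell_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_B=\Sigma_B^*\Sigma_B$ and $G=G_{B_0}$, and take $w$ as in \eqref{eq:null}. For $B$ strictly below $B_0$,
\[
\|w_B\|_2\le K^2\|G_Bw_B\|_2+N^{-10}\|w\|_2,\qquad G_Bw_B=(Gw)_B-\Sigma_B^*\out_B.
\]
Let $h_J(i)$ be the sum of $w_\phi^2$ over the tests of $B_J(i)$. Then $\|w_B\|_2^2=\sum_{i\in B}\sum_{J\subseteq I}h_J(i)$ and $\out_B^2\le2^sK^3\sum_{J\not\subseteq I}h_J$. So the hypothesis of Lemma \ref{lem:max} holds on $B$ with $\beta=\|Gw\|_\infty^2+\|w\|_2^2/|B_0|$. It holds trivially on $B_0$. Hence
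\begin{equation}\label{eq:reg}
\|w\|_\infty\le K'\big(\|Gw\|_\infty+\|w\|_2/\sqrt{|B_0|}\big).
\end{equation}

For (a), let $\mathcal V$ be the span of the singular vectors in question. Let $m$ be the maximum of $\|w\|_\infty$ over $w\in\mathcal V$ with $\|w\|_2^2=|B_0|$. Since $G$ maps $\mathcal V$ to itself with norm at most $(K^+)^{-2}$, \eqref{eq:reg} gives $m\le K'(m/(K^+)^2+1)$, and so $m\le2K'$. An orthonormal basis $(w^k)$ of $\mathcal V$ satisfies $\sum_k(w^k_\phi)^2\le m^2/|B_0|$ for each $\phi$. Summing with the weights gives $\dim\mathcal V\le2^sKm^2\le K^+$.

For (b), let $\mathcal R$ be the span of the singular vectors with values at least $1/K$, and let $G^+$ invert $G$ on $\mathcal R$ and vanish on $\mathcal R^\perp$. For $w\in\mathcal R$ we have $\|w\|_2\le K^3\sqrt{|B_0|}\,\|Gw\|_\infty$, so \eqref{eq:reg} gives $\|w\|_\infty\le K'\|Gw\|_\infty$. Let $u$ be any coefficient vector and $u'$ its projection on $\mathcal R$. Then $\|Gu'\|_\infty\le K^6\|u\|_\infty+\zeta^2\|u\|_2\le2K^6\|u\|_\infty$. Applying the bound to $u'$ and then to $G^+u$ gives $\|G^+u\|_\infty\le K'\|u\|_\infty$. As $G^+$ is self-adjoint, the same holds in $\ell_1$. Finally, $Y_{B_0}=G^+\Sigma_{B_0}^*$.
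\end{proof}

When we prune, tests are restricted to the survivors and weights are updated. Suppose that $P$ has density at most $\theta$ in all surviving blocks and that $w$ is supported on their tests. By Cauchy--Schwarz,
\begin{equation}\label{eq:ghost}
\|\one_P\Sigma_Bw\|_2^2\le2^sK^3\theta\,\|w\|_2^2.
\end{equation}
We also use a simple \emph{halving criterion}. Let $w$ be a unit singular vector of an operator $T$ with singular value $\sigma$. If $\|w'\|_2\le1/2$ and $\|T(w-w')\|_2\le\eps$, then $\sigma\le2\eps$. Indeed, pairing with the left singular vector gives $\sigma\le\sigma\ip{w'}w+\eps$.

\begin{lemma}\label{lem:stable}
If $B$ is settled for $(K,\zeta)$ and survives the pruning of a $K$-closed set, then afterwards it has no singular value in $(4\zeta,1/(4K))$.
\end{lemma}

\begin{proof}
Let $w$ be a unit singular vector after pruning, with value below $1/(4K)$. Its norm in the old weights is at most $2$. By \eqref{eq:ghost}, the old operator satisfies $\|\Sigma_Bw\|_2\le1/(2K)$. So $w'=Y_B\Sigma_Bw$ has norm at most $1/2$, and $\|\Sigma_B(w-w')\|_2\le2\zeta$. Restrict $w'$ to the surviving tests and apply the halving criterion.
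\end{proof}

To prove Lemma \ref{lem:settle}, we add the left singular vectors of the few bad singular values as new tests. They need not be bounded, so we prune their large entries. This changes the singular vectors, and a potential shows that the process stops.

\begin{proof}[Proof of Lemma \ref{lem:settle}]
Stars are settled for $(K_1,N^{-21s-60})$. Suppose that the blocks of rank below $k$ are settled for $(K,\zeta)$ with $K=K_j$, and that higher blocks have no tests. We settle all blocks of rank at most $k$ for $(K_{j+4},N^{21}\zeta)$ by pruning at most a $1/(2s)$ fraction of the elements. The lemma then follows by induction. Write $T_1,T_2,T_3$ for $K_{j+1},K_{j+2},K_{j+3}$, and put $\zeta'=N^{20}\zeta$. We grow a set $D$, initially empty, and let $P$ be the $T_2$-closed set of Lemma \ref{lem:prune}. Weights stay fixed until we prune at the end.

\emph{Snapshots.} For a block $B$ of rank $k$, write $\Sigma=\Sigma_B$ and $\Sigma_P=\one_{B\setminus P}\Sigma$. Let $\mathcal V$ be the span of the right singular vectors of $\Sigma$ with values in $[N^{10}\zeta,1/T_1]$. By Lemma \ref{lem:bounded}(a), $\dim\mathcal V\le T_1$. The \emph{snapshot} of $B$ at $P$ is the list of singular triples $\Sigma_Pu_l=\sigma_lf_l$ with $\sigma_l\in[\zeta',1/T_2]$, where $(u_l)$ and $(f_l)$ are orthonormal.

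Every unit vector $u$ in the span of the $u_l$ is within $\delta=3T_1/T_2$ of $\mathcal V$. To see this, note that $u$ is orthogonal to $\ker\Sigma_P$, so it is supported on surviving tests. Then \eqref{eq:ghost} gives $\|\Sigma u\|_2\le2/T_2$, so the component of $u$ on singular values of $\Sigma$ above $1/T_1$ is at most $2T_1/T_2$. The component on values below $N^{10}\zeta$ is at most $N^{-10}$, by the argument for \eqref{eq:null}. In particular, a snapshot has at most $T_1$ triples.

\emph{The process.} Let $\eta=1/(1000T_1)$. A snapshot is \emph{stale} at a later set $P'$ if $\|\one_{P'}f_l\|_2^2>\eta$ for some $l$. While some surviving block $B$ of rank $k$ has no snapshot or a stale one, take a new snapshot and add to $D$ every $i$ with $|f_l(i)|>T_3/\sqrt{|B|}$ for some $l$. This adds at most $T_1|B|/T_3^2$ elements.

Let $Z_P=\ln(\Sigma_P^*\Sigma_P+\zeta'^2)$, which has norm $O(\lambda)$. Let $\Psi(P)$ be the trace of its compression to $\mathcal V$, so that $|\Psi(P)|=O(T_1\lambda)$. Suppose that the snapshot taken at $P$ is stale at $P'$ because of $f_l$. Since the logarithm is operator monotone, $X=Z_P-Z_{P'}$ is positive semidefinite. By Jensen's inequality,
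\[
\ip{u_l}{Xu_l}\ge\ln\frac{\sigma_l^2+\zeta'^2}{(1-\eta)\sigma_l^2+\zeta'^2}\ge\frac\eta2.
\]
If $v$ is the projection of $u_l$ on $\mathcal V$, then $\Psi(P)-\Psi(P')\ge\ip v{Xv}\ge\eta/2-O(\delta\lambda)\ge\eta/4$. So each block takes $O(T_1^2\lambda)$ snapshots. The final set $P'$ therefore has size at most $T_3|D|=O(T_1^3\lambda|S|/T_3)$, which is below $|S|/(2s)$.

\emph{The new tests.} Prune $P'$. Lower blocks remain settled by Lemma \ref{lem:stable}. Give each surviving block $B$ of rank $k$ the tests $\sqrt{|B|}\,f_l$ from its last snapshot, taken at $P$, say. They are bounded by $T_3$ on the survivors. In the old weights, their coefficient vectors correspond isometrically to the functions $f$ in the span of the $f_l$. The new operator is $(w,f)\mapsto\one_{B\setminus P'}(\Sigma w+f)$. As the snapshot is not stale, $\|\one_{P'}f\|_2\le\|f\|_2/30$.

Let $(w,f)$ be a unit singular vector with value $\sigma\le T_2^{-2}$. Its old norm is at most $2$. By \eqref{eq:ghost},
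\[
\|\Sigma_Pw+f\|_2\le\rho:=2T_2^{-2}+\|f\|_2/30.
\]
Write $w=w^++w^0+w^-$ according to whether the singular values of $\Sigma_P$ are above, inside or below $[\zeta',1/T_2]$. By orthogonality, both $\Sigma_Pw^+$ and $\Sigma_Pw^0+f$ have norm at most $\rho$. Thus $\|f\|_2\le2/T_2+\rho$, which gives $\|f\|_2\le3/T_2$ and $\rho\le1/(5T_2)$. Hence $\|w^+\|_2\le1/5$. The pair $(w^+,\Sigma_Pw^0+f)$, restricted to the surviving tests, has norm at most $1/2$. Its image differs from that of $(w,f)$ by at most $\|\Sigma_Pw^-\|_2\le2\zeta'$. The halving criterion gives $\sigma\le4\zeta'$, so $B$ is settled for $(K_{j+4},N^{21}\zeta)$.
\end{proof}

\subsection{Routing within a Piece}

We next split an arbitrary input into settled systems and show that imbalance can be removed cheaply inside each of them.

\begin{definition}[Piece]
A \emph{piece} is a system produced by Lemmas \ref{lem:decomp} and \ref{lem:settle} with $d_1\ge\dots\ge d_r>Q^5$. We allow $r=0$, in which case there are no blocks. A \emph{pruned piece} is obtained from a piece by pruning a $K_{4s}$-closed set, possibly empty. For a test $\phi$ of type $I$, put $d_\phi=d_{\max I}$. A function $v$ on a pruned piece is \emph{$\eps$-negligible} if $\|v\|_\infty\le\eps$ and $|\ip v\phi|\le\eps|B_\phi|/d_\phi$ for all tests $\phi$.
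\end{definition}

In a pruned piece $|B_\phi|\ge d_\phi/Q\ge Q^4$, since $B_\phi$ contains a $(\max I)$-star.

\begin{lemma}\label{lem:pieces}
Any set of at most $N$ input vectors can be partitioned into $O(\lambda^{s+1})$ pieces such that every $\eps$-negligible $v$ on one of them, pruned or not, satisfies $\|Av\|_\infty\le\eps Q^6$.
\end{lemma}

\begin{proof}
Label each entry of magnitude above $1/N$ by its coordinate and the integer $k$ for which its magnitude lies in $(2^{-k-1},2^{-k}]$. Let $S$ be the set of vectors not yet assigned to a piece. The \emph{degree} of a label is the number of vectors of $S$ having it, and a label is \emph{heavy} if its degree exceeds $Q^5$. List the heavy labels of each vector by decreasing degree, and round these degrees up to powers of two. There are $O(\lambda^s)$ possible sequences. Let $d_1\ge\dots\ge d_r$ be the most common one, and let $S_0$ consist of the vectors that have it.

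Let $\mathcal P_a$ group $S_0$ by the $a$-th label. It has at most $2s|S|/d_a$ parts, each of size at most $d_a$, so Lemma \ref{lem:decomp} applies. As the test of an $a$-star take the corresponding entries multiplied by $2^k$, and apply Lemma \ref{lem:settle}. The resulting piece has $\Omega(|S|/\lambda^s)$ elements. Remove it and repeat.

In any coordinate of $Av$, the unlabeled entries contribute at most $\eps$, and a label that is not heavy contributes at most $\eps Q^5$. A heavy label in position $a$ contributes at most $\sum_B\eps|B|/d_a\le\eps$, where $B$ ranges over its $a$-stars. Each coordinate has $O(\lambda)$ labels.
\end{proof}

\begin{lemma}\label{lem:route}
Let $S$ be a pruned piece and $1/N\le\eps\le Q^{-2}$. Suppose that $x\in[-1,1]^S$ and $u\in\R^S$ satisfy $\|x-u\|_\infty\le\eps$, and that $|\ip u\phi|\le Q^2$ for all tests. Let
\[
\mathcal E=\sum_\phi\big(|\ip{x-u}\phi|-\eps|B_\phi|/d_\phi\big)_+.
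\]
Then there is $y\in[-1,1]^S$ such that $y-u$ is $Q\eps$-negligible and $\|y-x\|_1\le Q\mathcal E$.
\end{lemma}

\begin{proof}
If $r=0$, take $y=x$. Otherwise, by Lemma \ref{lem:stable}, all blocks are settled for $K=K_{4s+1}$ and $\zeta=4N^{-60}$. Let $\Sigma_a,Y_a,\Pi_a$ be the direct sums of $\Sigma_B,Y_B,\Pi_B$ over the blocks of type $[a]$. Put $\Pi_0=0$, $\Sigma=\Sigma_r$ and $\Pi=\Pi_r$. By Lemma \ref{lem:bounded}(b), $Y_a$, $Y_a^*$ and $\Pi_a$ have norm at most $K^+$ on $\ell_1$ and $\ell_\infty$. Write $\approx$ for equality up to $N^{-20}$ in each entry.

For $a\le a'$, the operator $\Sigma_a^*$ is a restriction of $\Sigma_{a'}^*$, so $\Sigma_a^*-\Sigma_a^*\Pi_{a'}$ has $\ell_2$ norm at most $\zeta$. Since $\Pi_a=Y_a^*\Sigma_a^*$, both $\Pi_a\Pi_{a'}$ and its transpose $\Pi_{a'}\Pi_a$ are within $K\zeta$ of $\Pi_a$.

We first ignore the constraint $y\in[-1,1]^S$. Let $v=x-u$ and write $\Sigma_a^*v=f_a+f_a'$, where $f_a$ is the truncation to $[-\eps/d_a,\eps/d_a]$. The tests involved have $d_\phi\ge d_a$, so $\|f_a'\|_1\le\mathcal E$. Also $\|f_a'\|_\infty\le K\eps$. Define
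\[
z=\sum_a(\Pi_a-\Pi_{a-1})Y_a^*f_a',\qquad\text{so that}\qquad\Pi_a(v-z)\approx\sum_{a'\le a}(\Pi_{a'}-\Pi_{a'-1})Y_{a'}^*f_{a'}.
\]
With $F=(K^+)^4$, and because $d_{a'}\ge d_a$ for $a'\le a$, we get
\begin{equation}\label{eq:z}
\|z\|_1\le F\mathcal E,\qquad\|z\|_\infty\le F\eps,\qquad\|\Pi_a(v-z)\|_\infty\le F\eps/d_a.
\end{equation}
The point $x-z$ may leave the cube. The following claim corrects this.

\begin{claim}\label{clm:box}
If $\|\Pi(x-z_0)\|_\infty\le(K^+)^{-2}$, then there is $y_0\in[-1,1]^S$ with $\Pi y_0=\Pi(x-z_0)$ and $\|y_0-x\|_1\le K^{++}\|z_0\|_1$.
\end{claim}

\begin{proof}
Let $y_0$ minimize $\|y_0-x\|_1$ subject to the other two conditions, which the point $\Pi(x-z_0)$ satisfies. By linear programming duality, there is $g$ in the range of $\Pi$ such that $y_0$ minimizes $\|y'-x\|_1+\ip g{y'}$ over the whole cube. Comparing with $y'=x$ gives $\|y_0-x\|_1\le\ip g{x-y_0}=\ip g{z_0}$. It suffices to show that $\|g\|_\infty\le K^{++}$.

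If $|g_i|>1$, then $y_{0,i}=-\sgn g_i$. Hence $|g_i|\le2-y_{0,i}g_i$ for every $i$. Work inside one block $B_0$ of type $[r]$, and let $w=Y_{B_0}g$ and $m=\|w\|_\infty$. On a block $B\preceq B_0$ we have $g=\Sigma_Bw_B+\out_B$, and so
\[
\|\Sigma_Bw_B\|_1\le2|B|+2\|\out_B\|_1+|\ip{y_0}{\Sigma_Bw_B}|.
\]
We have $\|\Sigma^*y_0\|_\infty\le K^3(K^+)^{-2}+N^{-20}\le1/(2K^+)$, so the last term is at most $\|w_B\|_1/(2K^+)$. By \eqref{eq:null}, $\|w_B\|_1\le K^+\|\Sigma_Bw_B\|_1+N^{-5}m$. Therefore
\[
\|w_B\|_1\le4K^+\big(|B|+\|\out_B\|_1\big)+2N^{-5}m.
\]
Apply Lemma \ref{lem:max} at scale $K^+$, where $h_J(i)$ is the sum of $|w_\phi|$ over the tests of $B_J(i)$ and $\beta=1+N^{-5}m$. It gives $m\le(K^{++})^{o(1)}(1+N^{-5}m)$. Thus $\|g\|_\infty\le K^3m\le K^{++}$.
\end{proof}

Let $\nu=K^{++}\eps\le1$ and $z_0=z/\nu$. Since $\|\Sigma^*u\|_\infty\le Q^{-2}$, we have $\|\Pi(x-z_0)\|_\infty\le K^+(Q^{-2}+\eps+F/K^{++})$, and the claim applies. Put $y=x+\nu(y_0-x)$, which lies in the cube. Then $\|y-x\|_1\le K^{++}\|z\|_1\le Q\mathcal E$ and $\|y-u\|_\infty\le\eps+2\nu\le Q\eps$. Moreover $\Pi(y-x+z)=0$, so $\Sigma_a^*(y-u)\approx\Sigma_a^*\Pi_a(v-z)$. By \eqref{eq:z}, its entries are at most $Q\eps/d_a$. Taking $a=\max I$ handles the tests of type $I$.
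\end{proof}

\subsection{Handling Deletions}

In this section we treat a set of vectors that only shrinks. The algorithm may \emph{evict} vectors, after which it is no longer responsible for them. Write $\alpha=\alpha_{4s+5}$.

\begin{lemma}\label{lem:dec}
Given at most $N$ input vectors undergoing deletions, a deterministic algorithm maintains a signing of discrepancy $O(\lambda^6)$ for those neither deleted nor evicted. During the first $T$ deletions, it evicts at most $QT$ vectors and changes at most $T\exp(O(\lambda^{1-\alpha/3}))$ signs.
\end{lemma}

The remaining tool is a rounding lemma that withstands deletions. Let $q=\lceil5\lambda\rceil$ and $\kappa=C_0\lambda^5$, for a large constant $C_0$. For a matrix $M$, write $\|v\|_M^2=\|v\|_2^2+\|Mv\|_2^2/\kappa$.

\begin{lemma}\label{lem:round}
Let $|S|\le N$, and let $M$ have at most $N^2$ rows and columns of $\ell_1$ norm at most $1$, indexed by $S$. Let $y\in[-1,1]^S$ have entries in $2^{-q}\mathbb Z$. For $P\subseteq S$, define
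\[
\mathcal C(P)=\{e':\ y+e'\in[-1,1]^S,\ \ e'|_P=0,\ \ \|Me'\|_\infty\le2\kappa\}.
\]
There is a signing $x$ such that, for every $P$, the squared $\|\cdot\|_M$-distance from $e=x-y$ to $\mathcal C(P)$ is at most $\kappa|P|$. In particular, $e\in\mathcal C(\emptyset)$.
\end{lemma}

\begin{proof}
Let $H(t)=t^2/2$ for $|t|\le2$ and $H(t)=2|t|-2$ otherwise. Put $\psi(t)=t-\frac12\sgn(t)H(t)$ and $\chi(t)=\min(t^2,1)$. For a vector $w$ indexed by the rows, write $g=M^{\mathsf T}w$ and $\Xi(w)=\sum_j\min(w_j^2,|w_j|)$. Set $\eta=1/(32(q+1))$.

\begin{claim}\label{clm:chain}
For $U\subseteq S$ and $y'\in[-1,1]^U$, there is $\xi\in\{\pm1\}^U$ with $\|M\xi\|_\infty=O(\sqrt\lambda)$ such that, for all $w$, both
\[
X_0(w)=\sum_{i\in U}\xi_iy_i'\chi(g_i)\qquad\text{and}\qquad X_1(w)=\sum_{i\in U}\xi_i\psi(g_i)-\ip{M\xi}{\clip w}
\]
have magnitude at most $\eta\,(E(w)+O(\lambda^3))$, where $E(w)=\sum_{i\in U}\chi(g_i)+\kappa\,\Xi(w)$.
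\end{claim}

\begin{proof}
Apply Theorem \ref{thm:gs} to the vectors $(\one_i,M\one_i)/\sqrt2$. Then $\ip\xi a+\ip{M\xi}b$ is subgaussian with variance parameter $O(\|a\|_2^2+\|b\|_2^2)$, and the bound on $M\xi$ holds with high probability. For $\beta\in\{0,1\}$, we can write $X_\beta(w)=\sum_i\xi_i\theta_i(g_i)-\beta\ip{M\xi}{\clip w}$, where
\[
|\theta_i(t)|\le\min(|t|,1)\qquad\text{and}\qquad|\theta_i'(t)-\beta|\le2\min(|t|,1)\ \text{ almost everywhere}.
\]
Since $|X_\beta|\le2N$, we need only treat the sets $\mathcal W_E=\{w:E(w)\le E\}$ for integers $1\le E\le N^2$.

For $0\le k\le k_*=\lceil\log_2N\rceil$, partition $\mathcal W_E$ into cells according to the result of rounding each entry toward zero to a multiple of $2^{-k}$. These partitions are nested. The rounded vector is $2^{-k}$ times an integer vector of $\ell_1$ norm at most $4^kE/\kappa$, so there are $\exp(O(\lambda4^kE/\kappa))$ cells. Choose a representative in each cell, and let $w^k$ represent the cell of $w$.

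The variable $X_\beta(w^0)$ has variance parameter $O(E)$. For the increments, use $\ip\xi g=\ip{M\xi}w$ to write
\[
X_\beta(w)=\sum_i\xi_i\big(\theta_i(g_i)-\beta g_i\big)+\beta\ip{M\xi}{w-\clip w}.
\]
From $w^{k-1}$ to $w^k$, each entry of $w$, and hence of $g$, moves by at most $2^{2-k}$. The coefficient of $\xi_i$ therefore moves by $O\big(2^{-k}(\chi(g_i^{k-1})+\chi(g_i^k))^{1/2}\big)$. Also, $w-\clip w$ has at most $E$ nonzero entries for $w\in\mathcal W_E$. So the increment has variance parameter $O(4^{-k}E)$.

By a union bound over $\beta$, $E$, $k$ and the cells, with high probability the $k$-th term is always $O(E\sqrt{\lambda/\kappa}+2^{-k}\sqrt{E\lambda})$. The remainder $X_\beta(w)-X_\beta(w^{k_*})$ is $O(1)$. Summing over $k$ gives $|X_\beta(w)|=O(E\lambda^{3/2}/\sqrt\kappa+\sqrt{E\lambda})$. For large $C_0$, this is at most $\eta(E+O(\lambda^3))$.
\end{proof}

We round $y$ one bit at a time. Start from $y'=y$, and let $h$ run through $2^{-q},\dots,1/2,1$. Let $U$ be the set of entries of $y'$ that are odd multiples of $h$, or the set of zero entries if $h=1$. Add $h\xi$ to $y'$, where $\xi$ comes from the claim. The end result is a signing $x$, and $e=x-y$ has $\|Me\|_\infty\le\kappa/2$.

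Fix $w$ and track $Z=\sum_i(1-y_i'^2)\chi(g_i)+\kappa\,\Xi(w)+C_1\lambda^3$, with $C_1$ a large constant. Since $1-y_i'^2\ge h$ on $U$, each step has $h|X_0|,h|X_1|\le\eta Z$. The step raises $Z$ by at most $2h|X_0|\le2\eta Z$, so $Z$ never exceeds twice its initial value. Summing $hX_1$ over the $q+1$ steps gives, for all $w$,
\begin{equation}\label{eq:dual}
\ip e{\psi(g)}-\ip{Me}{\clip w}\le\frac1{16}\sum_i(1-y_i^2)\chi(g_i)+\frac\kappa{16}\,\Xi(w)+O(\lambda^3).
\end{equation}

Let $b=Me$, and let $P$ be nonempty. The set $\mathcal C(P)$ contains $0$. By the minimax theorem, half the squared distance from $e$ to $\mathcal C(P)$ equals
\[
\sup_w\ \min_{e',b'}\ \tfrac12\|e-e'\|_2^2+\tfrac1{2\kappa}\|b-b'\|_2^2+\ip w{Me'-b'},
\]
where $y+e'$ lies in the cube, $e'|_P=0$ and $\|b'\|_\infty\le2\kappa$. The minimization separates over elements and rows. An element $i\notin P$ contributes
\[
e_ig_i-H\big((x_ig_i)_+\big)=e_i\psi(g_i)-\tfrac12(1+y_i\sgn g_i)H(g_i)\le e_i\psi(g_i)-\tfrac18(1-y_i^2)\chi(g_i).
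\]
An element of $P$ contributes $e_i^2/2$, which exceeds the last expression by at most $5$. For the rows, choose $b'=b+\kappa\clip w$. Since $\|b\|_\infty\le\kappa/2$, they contribute at most $-\ip b{\clip w}-\frac\kappa2\Xi(w)$. By \eqref{eq:dual}, the total is at most $5|P|+O(\lambda^3)\le\kappa|P|/2$.
\end{proof}

The algorithm for Lemma \ref{lem:dec} stacks a few roundings on top of each other. Each rounding error is kept valid by nearest-point projection, and Lemma \ref{lem:route} makes the sum of these errors cheap to follow.

\begin{proof}[Proof of Lemma \ref{lem:dec}]
Split the vectors into pieces by Lemma \ref{lem:pieces}. In each piece, feed the deletions to Lemma \ref{lem:prune} at scale $K_{4s}$, and evict the other elements of the closed set. Let $S_t$ be the set of survivors after $t$ deletions. Then $|S_0\setminus S_t|\le Qt$, and $S_t$ is a union of pruned pieces. Let $M$ consist of the rows of $A/(3s)$ and the rows $\phi/Q$ for all tests $\phi$ at time $0$. Its columns have $\ell_1$ norm at most $2/3$. Put
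\[
L=\lceil\lambda^{\alpha/3}\rceil,\qquad b=\lceil N^{1/L}\rceil+1,\qquad\eps_\ell=Q^{2\ell-2L-8}\quad(0\le\ell\le L).
\]

Arrange the times in a tree with root $0$. The parent $\pi(t)$ is obtained by zeroing the last nonzero base-$b$ digit of $t$. The tree has depth at most $L$, and each node has at most $bL$ children. The subtree of $t$ is an interval starting at $t$, which we call its \emph{lifetime}. At time $0$, run only Step 4 below, with $y_0=u=0$ and no extra row. At each later time, run all four steps.

\medskip
\noindent\textsc{Update}$(t)$:
\begin{enumerate}
\item For each proper ancestor $\tau$ of $t$, from the root down:
\begin{enumerate}
\item Add $S_\tau\setminus S_t$ to $P_\tau$. If $\tau\ne0$, also add every $i\in S_\tau$ at which $u_{\pi(\tau)}(t)$ and $u_{\pi(\tau)}(\tau)$ differ by more than $\eps_0$.
\item Let $e_\tau(t)$ be the point of $\mathcal C_\tau(P_\tau)$ nearest to $e_\tau$, in the norm of node $\tau$. Let $u_\tau(t)=u_{\pi(\tau)}(t)+e_\tau(t)$, omitting the first term if $\tau=0$.
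\end{enumerate}
\item Let $p=\pi(t)$ have depth $\ell$, and put $u=u_p(t)$ and $\delta_t=u-u_p(p)$. Obtain $x$ from $x_p$ by substituting $\clip u_i$ at every $i$ with $|\delta_{t,i}|>\eps_\ell$.
\item In each pruned piece, apply Lemma \ref{lem:route} to $x$ and $u$ with $\eps=2\eps_\ell$. Round the result to multiples of $2^{-q}$, and call it $y_t$.
\item Apply Lemma \ref{lem:round} on $S_t$ to $y_t$ and to $M$ with the extra row $x_p/3$. This defines $x_t$, the sets $\mathcal C_t(\cdot)$ and the norm of node $t$. Set $e_t=e_t(t)=x_t-y_t$, $P_t=\emptyset$ and $u_t(t)=u+e_t$. Output $x_t$.
\end{enumerate}

\emph{Discrepancy.} We maintain two invariants for each node $t$, of depth $\ell$.
\begin{enumerate}
\item[(i)] The vector $x_t-u_t(t)=y_t-u$ is $\eps_\ell$-negligible on each pruned piece at time $t$.
\item[(ii)] For $t'$ in the lifetime of $t$, the vector $u_t(t')$ is supported on $S_{t'}$, and it satisfies $\|u_t(t')\|_\infty\le1+2\eps_\ell$ and $\|Mu_t(t')\|_\infty\le2\kappa(\ell+1)$.
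\end{enumerate}
In (ii), the first and last assertions follow from the definition of the sets $\mathcal C_\tau$. For the second, note that $u_t(t')$ agrees with $u_{\pi(t)}(t')$ on $P_t$ and outside $S_t$. Elsewhere it is within $\eps_0+\eps_\ell$ of $y_t+e_t(t')$, which lies in the cube.

For (i), assume the invariants for $p$, whose depth we now call $\ell$. In Step 2, each $i\in S_p\setminus S_t$ has $u_i=0$ and $|\delta_{t,i}|\ge1-\eps_\ell$, so $x$ is supported on $S_t$. The invariants give $\|x-u\|_\infty\le2\eps_\ell$ and $|\ip u\phi|\le2\kappa(L+1)Q\le Q^2$. So Lemma \ref{lem:route} applies. As $2^{-q}\le N^{-3}$, the vector $y_t-u$ is $Q^2\eps_\ell$-negligible, which is (i) for $t$. By the invariants and Lemma \ref{lem:pieces},
\[
\|Ax_t\|_\infty\le6s\kappa(L+1)+O(\lambda^{s+1})\,\eps_LQ^6=O(\lambda^6).
\]

\emph{The cost of one node.} We have $\|x-x_p\|_1\le2\|\delta_t\|_2^2/\eps_0^2$ and
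\[
x-u=(x_p-u_p(p))-\delta_t+(x-x_p).
\]
Block sizes change by a factor $1-o(1)$. So by (i), the first term uses at most three quarters of each allowance $2\eps_\ell|B_\phi|/d_\phi$ in Lemma \ref{lem:route}, leaving at least $\eps_0/(2Q)$. Summed over the pieces,
\[
\mathcal E\le\frac{2Q}{\eps_0}\sum_\phi\ip{\delta_t}\phi^2+Q\|x-x_p\|_1,\qquad\text{where}\qquad\sum_\phi\ip{\delta_t}\phi^2\le Q^2\kappa\|\delta_t\|_M^2.
\]
Hence $\|y_t-x_p\|_1\le\eps_0^{-3}\|\delta_t\|_M^2+1$. On $S_t$ we have $\|x_t-x_p\|_1=\|y_t-x_p\|_1-\ip{x_p}{e_t}$, and the extra row bounds the last term. So the number of elements of $S_t$ on which $x_t$ and $x_p$ differ is at most
\begin{equation}\label{eq:edge}
\eps_0^{-3}\|\delta_t\|_M^2+7\kappa.
\end{equation}

\emph{Total movement.} Cut off all lifetimes at time $T$. Let $\Delta_\tau(t)$ be the squared distance from $e_\tau$ to $e_\tau(t)$ in the norm of node $\tau$, which dominates $\|\cdot\|_M$. The convex sets $\mathcal C_\tau(P_\tau)$ shrink over time. For $t'\le t''$, the Pythagorean inequality for projections thus gives $\|e_\tau(t'')-e_\tau(t')\|_M^2\le\Delta_\tau(t'')-\Delta_\tau(t')$. Let $\Phi_p=(L+1)\sum_\tau\Delta_\tau$, summed over $p$ and its ancestors. By Cauchy--Schwarz,
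\begin{equation}\label{eq:clock}
\|u_p(t'')-u_p(t')\|_M^2\le\Phi_p(t'')-\Phi_p(t').
\end{equation}

Divide the lifetime of a node $\tau\ne0$ into dyadic intervals, as in the Rademacher--Menshov inequality. Every initial segment is a union of $O(\lambda)$ of them, and every step lies in $O(\lambda)$ of them. So by \eqref{eq:clock},
\[
\sum_i\max_t\big|u_{\pi(\tau)}(t)_i-u_{\pi(\tau)}(\tau)_i\big|^2
\]
is at most $O(\lambda^2)$ times the increase of $\Phi_{\pi(\tau)}$ during the lifetime of $\tau$. Dividing by $\eps_0^2$ bounds the number of elements that enter $P_\tau$ by the second rule of Step 1(a).

Let $m_\ell$ be the sum of the final values of $\Delta_\tau$ over the nodes of depth $\ell$. These nodes have disjoint lifetimes, and $\Delta_\tau\le\kappa|P_\tau|$ by Lemma \ref{lem:round}. Therefore
\[
m_\ell\le\kappa\Big(QT+O(\lambda^2L)\,\eps_0^{-2}\sum_{\ell'<\ell}m_{\ell'}\Big),\qquad\text{and so}\qquad\sum_\ell m_\ell\le\eps_0^{-3(L+1)}T.
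\]
Each node has at most $bL$ children, so \eqref{eq:clock} gives $\sum_{t\le T}\|\delta_t\|_M^2\le bL(L+1)^2\sum_\ell m_\ell$.

The times $0,1,\dots,T$ visit the tree in preorder, which crosses each edge at most twice. The recourse is thus at most twice the sum of \eqref{eq:edge} over $t\le T$. This is $bQ^{O(L^2)}T=T\exp(O(\lambda^{1-\alpha/3}))$.
\end{proof}

\subsection{Balancing for General Update Sequences}

It remains to add insertions, which we do by the logarithmic method.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Keep the vectors in buckets $G_0,\dots,G_{\lceil\log_2N\rceil}$ with $|G_j|\le2^j$, and run Lemma \ref{lem:dec} on each bucket. To insert a vector, find the least $j$ with $1+\sum_{j'\le j}|G_{j'}|\le2^j$. Move the new vector and all lower buckets into $G_j$, and restart Lemma \ref{lem:dec} there. To delete a vector, pass the deletion to its bucket, and then insert the evicted vectors one at a time.

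There are $O(\lambda)$ buckets, each of discrepancy $O(\lambda^6)$, so the discrepancy is $O(\log^7N)$. The algorithm is deterministic, so this holds against an adaptive adversary.

During $T$ updates there are at most $(Q+1)T$ insertions, counting those caused by evictions. A restart of $G_j$ changes at most $2^j$ signs. By the minimality of $j$, it brings more than $2^{j-1}$ vectors into $G_j$, counting the new one. A vector moves up $O(\lambda)$ times after each of its insertions, so restarts cost $O(\lambda QT)$ in total. All other changes are counted by Lemma \ref{lem:dec}. The amortized recourse is therefore $\exp(O(\lambda^{1-\alpha/3}))$, and the theorem holds with $c_s=\alpha/4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyper}]
Keep identical vectors in oppositely signed pairs, with at most one unpaired copy of each. Run Theorem \ref{thm:main} on the unpaired copies, of which there are at most $N=(2n+1)^s$. Each update causes one update to this set and $O(1)$ further sign changes.
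\end{proof}

\begin{thebibliography}{99}

\bibitem{AANRSW} M. Ajtai, J. Aspnes, M. Naor, Y. Rabani, L. Schulman, and O. Waarts. Fairness in scheduling. \emph{J. Algorithms}, 1998.

\bibitem{AS} E. Akbas and S. Sra. Boolean small-ball inequalities for discrepancy theory. arXiv:2609.20785, 2026.

\bibitem{ALS} R. Alweiss, Y. P. Liu, and M. Sawhney. Discrepancy minimization via a self-balancing walk. \emph{STOC}, 2021.

\bibitem{BDGL} N. Bansal, D. Dadush, S. Garg, and S. Lovett. The Gram--Schmidt walk: a cure for the Banaszczyk blues. \emph{STOC}, 2018. arXiv:1708.01079.

\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.

\bibitem{BS} J. L. Bentley and J. B. Saxe. Decomposable searching problems I: static-to-dynamic transformation. \emph{J. Algorithms}, 1980.

\bibitem{DV} J. Dunagan and S. Vempala. Optimal outlier removal in high-dimensional spaces. \emph{J. Comput. Syst. Sci.}, 2004.

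\bibitem{EPS} Y. Efron, S. Patel, and C. Stein. A simple algorithm for dynamic carpooling with recourse. arXiv:2411.07553, 2024.

\bibitem{GFL} S. Guo, E. X. Fang, and J. Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem{GGKKS} A. Gupta, V. Gurunathan, R. Krishnaswamy, A. Kumar, and S. Singla. Online discrepancy with recourse for vectors and graphs. \emph{SODA}, 2022. arXiv:2111.06308.

\bibitem{KM} J. Kelner and P. Maymounkov. Electric routing and concurrent flow cutting. \emph{Theoret. Comput. Sci.}, 2011.

\bibitem{KRR} J. Kulkarni, V. Reis, and T. Rothvoss. Optimal online discrepancy minimization. \emph{STOC}, 2024.

\bibitem{LSV} L. Lov\'asz, J. Spencer, and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.}, 1986.

\bibitem{NSW} D. Nanongkai, T. Saranurak, and C. Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. \emph{FOCS}, 2017.

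\bibitem{SW} T. Saranurak and D. Wang. Expander decomposition and pruning: faster, stronger, and simpler. \emph{SODA}, 2019.

\bibitem{Tal} M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. \emph{Proc. Amer. Math. Soc.}, 1990.

\end{thebibliography}

\end{document}
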